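\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Alt's nine-point problem may have no real solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Four-bar linkage, real elliptic curve, real enumerative geometry.

\noindent AMS Classification: 14N10, 14P99, 14H52, 70B15.

\bigskip
{\bf Abstract:}

Alt's problem asks for the four-bar linkages whose coupler curve passes through nine given points of the plane. Over the complex numbers, $1442$ such curves have been counted. We prove that on a non empty open set of real configurations, the problem has no real solution. In fact, all the real coupler curves through eight generic points stay in one disk, and the ninth point may be chosen anywhere outside of it. The proof describes the limits of coupler curves whose size tends to infinity, by means of Abel's theorem on a degenerating real elliptic curve. Seven points do not force such a bound, and a signed count shows that seven generic points always lie on at least six real coupler curves.

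\section*{Statement of the results}

We identify the Euclidean plane with $\C$. A {\it four-bar linkage} is given by two distinct points $O_1, O_2 \in \C$, three positive numbers $l_1, l_2, l_3$ and a number $\gamma \in \C$. We set $l_0 = |O_1 - O_2|$. A {\it position} of the linkage is a pair $(A,B) \in \C^2$ such that
$$|A - O_1| = l_1, \quad |B - A| = l_2, \quad |O_2 - B| = l_3 .$$
The point $z = A + \gamma (B-A)$ is rigidly attached to the bar $AB$. The set of its values over all positions is the {\it coupler curve} of the linkage. The linkage is said to be {\it regular} when none of the numbers $l_0 \pm l_1 \pm l_2 \pm l_3$ vanishes. Unless otherwise stated, linkages and coupler curves are these real objects. A property holds for {\it generic} $\underline{x} \in \C^k$ when it holds outside a semialgebraic set of real dimension less than $2k$.

A linkage depends on nine real parameters. In 1923, Alt \cite{Alt} raised the problem of finding the ones whose coupler curve passes through nine given points. Wampler, Morgan and Sommese \cite{WMS} solved the complexified equations by numerical continuation and found $1442$ coupler curves through a generic configuration, each of them traced by three linkages. Hauenstein and Helmer \cite{HH} later confirmed this number by a probabilistic symbolic computation. Only the real solutions are mechanisms, and their number depends on the configuration. Since $1442$ is even, parity does not provide one. In the case of rational plane curves through real points, Welschinger \cite{Wels} obtained lower bounds from a count with signs which does not depend on the points. For some problems in dimension three, on the contrary, Koll\'ar \cite{Kol} found configurations without any real solution. To our knowledge, it had not been decided which of these two behaviours Alt's problem has. It has the second one, for the following reason.

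\begin{theo}
\label{main}
There is a closed semialgebraic set $Z \subset \C^8$ of real dimension at most $15$ with the following property. Every $\underline{x} \in \C^8 \setminus Z$ has a neighbourhood $V$ such that all the coupler curves which pass through a configuration of $V$ are contained in one and the same disk $D \subset \C$.
\end{theo}

The linkages are not assumed to be regular here, and the eight points may be distributed in any way among the components of the curve. The set $Z$ is constructed in \S \ref{sectproof} out of an explicit list of curves. It is defined over $\mathbb{Q}$, so that the theorem applies for instance when the sixteen real coordinates of $\underline{x}$ are algebraically independent. Taking $V$ open, $D$ closed and $U = V \times (\C \setminus D)$, we get the answer to the question above.

\begin{cor}
\label{cornine}
There is a non empty open set $U \subset \C^9$ such that no coupler curve passes through a configuration of $U$. Every generic configuration of eight points can be completed to a configuration in such an open set. $\square$
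\end{cor}

As $U$ is open, its configurations cannot even be reached as limits of solvable ones. It also follows that a signed or weighted count of the real solutions of Alt's problem must vanish if it is independent of the generic configuration.

The next two propositions show that seven points behave differently. The first one says that the number eight in Theorem \ref{main} is optimal.

\begin{prop}
\label{propsharp}
There is a non empty open subset of $\C^7$ each configuration of which lies on coupler curves of arbitrarily large diameter.
\end{prop}

\begin{prop}
\label{propseven}
A generic configuration of seven points lies on the coupler curves of at least six linkages with $l_0 = l_3$ and $l_1 = l_2$, these six curves being distinct. It also lies on the coupler curve of a regular linkage.
\end{prop}

Proposition \ref{propseven} comes from the Euler characteristic computation that Degtyarev and Kharlamov \cite{DK} made for plane cubics, which is the first case of the signed count of \cite{Wels}. Together with Corollary \ref{cornine}, it shows that the largest number of generic points through which a coupler curve can always be drawn is seven or eight. We do not decide between these two values.

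In \S \ref{sectlinkages}, we parameterize coupler curves by elliptic functions and locate their poles. Propositions \ref{propsharp} and \ref{propseven} are proved in \S \ref{sectseven}. The limits of sequences of such elliptic functions are studied in \S \ref{sectlimits}, and Theorem \ref{main} is deduced in \S \ref{sectproof}.

\tableofcontents

\section{Real elliptic curve of a four-bar linkage}
\label{sectlinkages}

\subsection{Regular linkages}

A position is determined by the four sides
$$w_0 = O_1 - O_2, \quad w_1 = A - O_1, \quad w_2 = B - A, \quad w_3 = O_2 - B .$$
They satisfy $\sum w_j = 0$ and $|w_j| = l_j$, and the coupler point is
\begin{equation}
\label{eqz}
z = O_1 + w_1 + \gamma w_2 .
\end{equation}
The position is {\it flat} when the four sides are parallel.

\begin{lemma}
\label{lemmaregular}
Let $F$ be a finite subset of a coupler curve which is not reduced to a point. Then, $F$ is a limit of finite subsets of coupler curves of regular linkages with $\gamma \notin \{0,1\}$.
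\end{lemma}

{\bf Proof:}

The function $\Phi = |l_1 e^{i\psi_1} + l_2 e^{i\psi_2} + l_3 e^{i\psi_3}|^2$ is defined on the two dimensional torus of triples of angles modulo rotation. The positions are the points of the level $\Phi = l_0^2$, the rotation being fixed by the direction of $O_2 - O_1$. The critical points in this level are the flat positions. At such a point, $l_0 = m_1 + m_2 + m_3$ with $m_j = \pm l_j$, and the quadratic part of $\Phi$ is $- \sum_{j<k} m_j m_k (\dot{\psi}_j - \dot{\psi}_k)^2$. Its determinant is $m_1 m_2 m_3 l_0$.

If this number is positive, one of the four lengths is the sum of the three others. The linkage then has a single position, which is excluded. Hence all critical points in the level are saddles, and $\Phi$ has no local extremum there. Every position is thus close to a point of each nearby level. It remains to move $O_2$ slightly along the line $O_1 O_2$ and to perturb $\gamma$. $\square$

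\subsection{Poles of the coupler point}

The parameterization of a hinged quadrilateral by elliptic functions goes back to Darboux \cite{Dar}, see also \cite{Izm}. We need the location of the poles, and so we derive it in a form which displays them. Set
$${\cal R} = \{ u \in \C \, | \, \Im u \in \pi \Z \}, \qquad {\cal P} = \{ u \in \C \, | \, \Im u \in \tfrac{\pi}{2} + \pi \Z \} .$$

\begin{prop}
\label{propunif}
Let $C \neq \emptyset$ be the coupler curve of a regular linkage with $\gamma \notin \{0,1\}$. There exist a lattice $\Lambda = 2\pi i \Z + \lambda \Z$, where $\Re \lambda > 0$ and $\Im \lambda \in \{ 0, \pi \}$, and a $\Lambda$-periodic meromorphic function $f$ of degree three on $\C / \Lambda$, such that $C = f({\cal R})$ and all the poles of $f$ belong to ${\cal P}$.
\end{prop}

{\bf Proof:}

In the plane $\sum w_j = 0$ of $\C P^3$, consider the cubic $K$ obtained by clearing the denominators in $\sum l_j^2 / w_j = 0$. Denote by $v_{jk}$ the point $w_j = w_k = 0$ of this plane. The line $w_j = 0$ meets $K$ at the three distinct points $v_{jk}$, $k \neq j$, so that $K$ is smooth and transverse to the line there. At a singular point where no coordinate vanishes, the numbers $l_j^2 / w_j^2$ would all be equal, which regularity forbids. Thus $K$ is smooth of genus one.

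The map $\iota : (w_j) \mapsto (l_j^2 / w_j)$ extends to a holomorphic involution of $K$. It exchanges $v_{jk}$ with the point labeled by the two other indices. By regularity again, it has no fixed point elsewhere. It is therefore the translation by an element $\tau$ of order exactly two.

Let $\rho$ be the composition of $\iota$ with the conjugation of coordinates. This is an antiholomorphic involution of $K$, and
\begin{equation}
\label{eqtau}
\rho (v_{jk}) = v_{jk} + \tau .
\end{equation}
Its fixed points are the points for which $(|w_j|)$ is proportional to $(l_j)$. After the normalization $w_0 = O_1 - O_2$, they are exactly the positions of the linkage. By (\ref{eqz}), the coupler point is the restriction of the meromorphic function
$$f = O_1 + (O_1 - O_2) \frac{w_1 + \gamma w_2}{w_0} .$$
Since $\gamma \notin \{0,1\}$, this function has three simple poles $v_{01}, v_{02}, v_{03}$ and no other one.

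Take a position as the origin and write $K = \C / \Lambda$ in such a way that $\rho (u) = \overline{u}$. After a real homothety, $\Lambda \cap i\R = 2 \pi i \Z$. For every $\omega \in \Lambda$ we have $\omega - \overline{\omega} \in \Lambda$, hence $\Im \omega \in \pi \Z$, and $\Lambda$ has the required form. A point $u$ is fixed by $\rho$ if and only if $u - \overline{u} \in 2\pi i \Z$, that is $u \in {\cal R}$. If $u$ is a pole, (\ref{eqtau}) gives $u - \overline{u} \notin 2\pi i \Z$ and $2(u - \overline{u}) \in 2\pi i \Z$, that is $u \in {\cal P}$. $\square$

\medskip
By Abel's theorem, the sum of the three preimages of a value equals the sum of the three poles modulo $\Lambda$. Its imaginary part gives the following relation.

\begin{cor}
\label{corabel}
If $u_1, u_2, u_3$ represent the preimages in $\C / \Lambda$ of a value of $f$, counted with multiplicities, then $\Im (u_1 + u_2 + u_3) \equiv \frac{\pi}{2} \pmod \pi$. $\square$
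\end{cor}

The images in $\C / \Lambda$ of the lines $\R$ and $\R + i\pi$ are called the {\it circuits}. They coincide when $\Im \lambda = \pi$.

\section{Study of configurations of seven points}
\label{sectseven}

For $\alpha \in \R^*$, the function $\mu_\alpha (t) = (t + i\alpha)/(t - i\alpha)$ has modulus one on $\R P^1$. We use it together with the following remark.

\begin{lemma}
\label{lemmarecogn}
Let $\theta_1, \theta_2, \theta_3$ be functions of modulus one on $\R P^1$ such that $m_0 + m_1 \theta_1 + m_2 \theta_2 + m_3 \theta_3 = 0$, where $m_j \in \C^*$. If $z = c + r_1 \theta_1 + r_2 \theta_2$ with $r_1 \neq 0$, then $z(\R P^1)$ is contained in the coupler curve of a linkage whose lengths are proportional to $|m_0|, \dots , |m_3|$.
\end{lemma}

{\bf Proof:}

Scale the relation so that $m_1 = r_1$. In (\ref{eqz}), take $O_1 = c$, $w_0 = m_0$, $w_j = m_j \theta_j$ for $j \geq 1$, and $\gamma = r_2 / m_2$. $\square$

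\subsection{Proof of Proposition \ref{propsharp}}

Let $\alpha_1, \alpha_2, \alpha_3 \in \R^*$ have distinct absolute values. Let $H$ be the three dimensional space of rational functions $z$ which have at most simple poles at the points $i\alpha_j$, no other pole, and satisfy $z(0) = z(\infty)$. It contains $1$ and
$$\theta_1 = \mu_{\alpha_2} \mu_{\alpha_3}, \quad \theta_2 = \mu_{\alpha_1} \mu_{\alpha_3}, \quad \theta_3 = \mu_{\alpha_1} \mu_{\alpha_2}.$$
Any three of these four functions are independent. This is seen on the poles, after division by $\mu_{\alpha_1} \mu_{\alpha_2} \mu_{\alpha_3}$ in the case of $\theta_1, \theta_2, \theta_3$. Hence Lemma \ref{lemmarecogn} applies to every $z \in H$ which has a pole at $i\alpha_2$.

Consider now the family with seven real parameters
\begin{equation}
\label{eqfamily}
G(t) = a \Big( t + \frac{\kappa}{t} \Big) + c + \frac{r}{t - i}, \qquad a, r \in \C^*, \ c \in \C, \ \kappa \in \R^* ,
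\end{equation}
and for small $\epsilon > 0$, its deformation
$$G_\epsilon (t) = \frac{a t}{1 + i \epsilon t} + \frac{\kappa (a + \epsilon r)}{t + i \kappa \epsilon} + c + \frac{r}{t-i} .$$
The poles of $G_\epsilon$ are $i/\epsilon$, $-i\kappa \epsilon$ and $i$, and $G_\epsilon (0) = G_\epsilon (\infty) = c - ia/\epsilon$. Thus $G_\epsilon (\R P^1)$ lies on a coupler curve, whose diameter tends to infinity as $\epsilon \to 0$. By the implicit function theorem, it is enough to find a point where the map
$$(a, r, c, \kappa, t_1, \dots , t_7) \mapsto (G(t_1), \dots , G(t_7)) \in \C^7, \qquad t_j \in \R^*,$$
is a local diffeomorphism.

For generic parameters, $G'$ has neither a real zero nor two conjugate zeros. Let $\dot{G}$ be a first order variation in the family (\ref{eqfamily}) such that $v = \dot{G}/G'$ is real on $\R$. The poles of $v$ in $\C$ are zeros of $G'$ and form a set which is invariant under conjugation, so that there are none. Moreover, $v$ vanishes at $0$ and $i$ and is $O(t)$ at infinity. Hence $v = 0$. The functions $\Im (\dot{G}/G')$ on $\R^*$ therefore form a real vector space of dimension seven. Choose $t_1, \dots , t_7$ such that evaluation at these points is injective on this space. The differential of the map above is then injective. $\square$

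\subsection{Proof of Proposition \ref{propseven}}

The sphere $\C \cup \{ \infty \}$ is the real part of $\C P^1 \times \C P^1$ for the real structure $(z,w) \mapsto (\overline{w}, \overline{z})$. The curves of bidegree $(2,2)$ through a generic $\underline{x} \in \C^7$ form a real pencil. It is a generic pencil, since a generic pencil is determined by seven of its base points and the sphere is Zariski dense. It thus has eight distinct base points, all of them real, and its singular members are generic rational curves with one node.

After blowing up the base points, we get a Morse map to $\R P^1$ from a surface of Euler characteristic $2 - 8 = -6$. Its saddles are the real nodes with real branches and its extrema are the isolated real nodes. The former therefore outnumber the latter by six. In particular, at least six real members of the pencil have a real parameterization $t \mapsto (z(t), \overline{z(\overline{t})})$, where $z$ is a rational function of degree two. The points of $\underline{x}$ are smooth points of these members and so belong to $z(\R P^1)$.

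By genericity, such a member is transverse to $z = \infty$ and avoids $(\infty , \infty)$. The two poles of $z$ are thus distinct, non real and not conjugate. A real M\"obius transformation brings them to $i\alpha$ and $i\beta$, where $\alpha, \beta \in \R^*$ and $\alpha \neq \pm \beta$. Then $z = c + r_1 \mu_\alpha + r_2 \mu_\beta$ with $r_1 \neq 0$, and the elimination of $t$ gives
$$m + \mu_\alpha - \mu_\beta - m \mu_\alpha \mu_\beta = 0, \qquad m = \frac{\alpha - \beta}{\alpha + \beta} \notin \{ 0, 1, -1 \}.$$
Lemma \ref{lemmarecogn} provides a linkage with $l_0 = l_3 \neq l_1 = l_2$. In its remaining positions $B = O_1$ and the coupler point runs on a circle. The six members of the pencil therefore give six distinct coupler curves.

Finally, the linkages equipped with seven non flat positions form a manifold $M$ of dimension $16$, with an evaluation map $ev : M \to \C^7$. The functions $l_0 - l_3$ and $l_1 - l_2$ cut out transversely a submanifold $N$ of dimension $14$. For generic $\underline{x}$, the solutions just found involve no flat position, by a count of dimensions, and $\underline{x}$ is a regular value of $ev|_N$. Near these solutions, $l_0 - l_3$ and $l_1 - l_2$ are then local coordinates on the surface $ev^{-1} (\underline{x})$. Small values with $|l_0 - l_3| \neq |l_1 - l_2|$ give regular linkages. $\square$

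\section{Study of the limits of coupler curves}
\label{sectlimits}

In this section, $(\Lambda_n , f_n)$ is a sequence of pairs as in Proposition \ref{propunif} and $E_n = \C / \Lambda_n$. We pass to subsequences without changing notation. In particular, we assume that $\Im \lambda_n$ is constant and that $L_n = \Re \lambda_n$ has a limit $L \in [0, \infty]$.

\subsection{Rescaled limits}
\label{subsectrescaled}

We need the usual bubbling description of a sequence of holomorphic maps of bounded degree. In our situation it follows from Montel's theory of quasi-normal families \cite{Mon}, and we include the argument.

Let $\phi_n (s) = u_n + \epsilon_n s$, where $u_n \in \C$ and $\epsilon_n > 0$. Assume that the non zero vectors of $\Lambda_n / \epsilon_n$ stay away from $0$. Then $\epsilon_n$ is bounded, and we can assume that $\Lambda_n / \epsilon_n$ converges to a discrete subgroup $\Gamma$ of $\C$. The preimages of $0, 1, \infty$ under $f_n \circ \phi_n$ form at most nine cosets of $\Lambda_n / \epsilon_n$. By Montel's theorem, $f_n \circ \phi_n$ converges, locally uniformly outside an {\it exceptional set} which is finite modulo $\Gamma$, to a $\Gamma$-periodic holomorphic map $g$ with values in $\C P^1$.

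If $g$ is not constant, Hurwitz's theorem shows that it takes each value at most three times modulo $\Gamma$. By Picard's theorem, it then extends to a meromorphic function on the smooth compactification of $\C / \Gamma$. In this case we call $(\phi_n)$ a {\it chart}, $g$ its {\it limit}, and the degree of $g$ its {\it degree}.

\begin{lemma}
\label{lemmamax}
Assume that $g$ is not the constant $\infty$ and that $f_n \circ \phi_n$ has no pole in an open set $W \subset \C$ for large $n$. Then $g$ is holomorphic on $W$ and the convergence is locally uniform on all of $W$.
\end{lemma}

{\bf Proof:}

Every point of $W$ is the center of a small circle on which $g$ is finite and the convergence is uniform. Apply Cauchy's formula. $\square$

\medskip
Two charts $(u_n + \epsilon_n s)$ and $(u'_n + \epsilon'_n s)$ are {\it equivalent} when $\epsilon'_n / \epsilon_n$ has a limit in $]0, \infty[$ and the distance from $u_n$ to $u'_n$ in $E_n$ is $O(\epsilon_n)$. Their limits then differ by an affine change of variable.

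\begin{lemma}
\label{lemmacharts}
There exist a finite family of pairwise inequivalent charts, of total degree three, and a finite set $Y \subset \C P^1$ with the following property. Let $y_n \to y \notin Y$. For each chart of the family and each $s \in \C / \Gamma$ such that $g(s) = y$, there is a sequence $s_n \to s$ such that $f_n (\phi_n (s_n)) = y_n$. For large $n$, the points $\phi_n (s_n)$ obtained in this way are the three preimages of $y_n$ in $E_n$.
\end{lemma}

{\bf Proof:}

The function $f_n$ has at most six critical values. There is thus a disk $\Delta \subset \C$, with center $y_0$, which contains none of them for large $n$. The three inverse branches of $f_n$ over $\Delta$ have disjoint images in $E_n$ and lift to univalent maps $h_n^j : \Delta \to \C$. Set $u_n^j = h_n^j (y_0)$ and $\epsilon_n^j = |(h_n^j)' (y_0)|$.

By Koebe's one quarter theorem, $h_n^j (\Delta)$ contains a disk of radius proportional to $\epsilon_n^j$. This disk embeds in $E_n$, so that the non zero vectors of $\Lambda_n / \epsilon_n^j$ stay away from $0$. The normalized univalent maps $(h_n^j - u_n^j)/\epsilon_n^j$ converge to a univalent map $h^j$, and the limit $g^j$ of $f_n (u_n^j + \epsilon_n^j s)$ satisfies $g^j \circ h^j = id$. We have obtained three charts. Keep one in each equivalence class.

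Two branches which belong to the same class converge, in the chart which has been kept, to two inverse branches of its limit. These have disjoint images in $\C / \Gamma$, since otherwise the images of the branches of $f_n$ would meet for large $n$, by Hurwitz's theorem. The total degree is therefore at least three.

Consider next two inequivalent charts, with $\epsilon'_n = O(\epsilon_n)$. Either the distance between their centers is large compared to $\epsilon_n$, or $\epsilon'_n = o(\epsilon_n)$ and the second chart shrinks to one point of the first one. In the latter case we add this point to the exceptional set. In both cases, compact sets which avoid the exceptional sets have disjoint images in $E_n$ for large $n$.

Let $Y$ be made of the critical values of the limits and of their values at the exceptional points and at the punctures of $\C / \Gamma$. For $y \notin Y$, Hurwitz's theorem gives the sequences $s_n$. By what precedes, the points $\phi_n (s_n)$ are distinct in $E_n$. Their number is the total degree, which is thus equal to three. $\square$

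\subsection{Real charts}
\label{subsectreal}

We fix a family given by Lemma \ref{lemmacharts}, and the word chart now refers to its members. A chart is {\it real} when the distance from $u_n$ to ${\cal R}$ is $O(\epsilon_n)$. For the other ones, we assume that the ratio of this distance to $\epsilon_n$ tends to infinity, which forces $\epsilon_n \to 0$. Up to equivalence, a real chart satisfies $u_n \in {\cal R}$ and is of one of the following four types.

\medskip
1) {\it Polynomial charts:} $\epsilon_n \to 0$ and $\Gamma = 0$. The poles of $f_n \circ \phi_n$ are at distance at least $\pi / 2\epsilon_n$ from the real axis. By Lemma \ref{lemmamax}, $g$ is a polynomial.

2) {\it Trigonometric charts:} $\epsilon_n \to 0$ and $\Gamma \neq 0$. The vectors of $\Lambda_n$ which are shorter than $\pi$ are real multiples of $L_n$, and $2L_n \in \Lambda_n$. Hence $L = 0$, $\epsilon_n$ is of the order of $L_n$, and $\Gamma = T \Z$ with $T > 0$. Again $g$ has no pole, so that it is a Laurent polynomial in $e^{2\pi i s/T}$.

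3) {\it Elliptic charts:} $\epsilon_n = 1$, $u_n \in \R$ and $0 < L < \infty$. Then $\Gamma$ is a lattice and the poles of $g$ belong to ${\cal P}$.

4) {\it Rational charts:} $\epsilon_n = 1$, $u_n \in \R$ and $L = \infty$. Then $\Gamma = 2\pi i \Z$ and $g(s) = G(e^s)$, where $G$ is a rational function. By Lemma \ref{lemmamax}, the poles of $G$ belong to $i\R \cup \{ \infty \}$.

\medskip
The {\it trace} of a real chart is $g(\R)$ in the first two cases, $g({\cal R})$ in the third one and $G(\R P^1) \cap \C$ in the last one. It is a closed subset of $\C$.

We say that a circuit is {\it bounded} when $f_n$ is bounded on it independently of $n$, and that it {\it collapses} when $f_n$ converges on it uniformly to a point of $\C$. We assume that on a circuit which is not bounded, the maximum of $|f_n|$ tends to infinity.

\begin{lemma}
\label{lemmatrace}
Let $x \in \C$ be the limit of a sequence of values of $f_n$ on one of the circuits. Then, either $x$ belongs to the trace of a real chart, or this circuit collapses to $x$.
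\end{lemma}

{\bf Proof:}

Assume that neither holds. A circle $S$ of small enough radius around $x$ avoids $Y$ and all the traces. Since the circuit is connected and does not collapse, we can choose $S$ so that the image of the circuit meets it for infinitely many $n$, at points $y_n \to y \in S$. By Lemma \ref{lemmacharts}, the corresponding points of the circuit are of the form $\phi_n (s_n)$ with $s_n \to s$ and $g(s) = y$. This chart is real and $y$ belongs to its trace, a contradiction. $\square$

\begin{lemma}
\label{lemmabounded}
1) If $L > 0$ and one circuit is bounded, then so are all circuits.

2) If there is an elliptic chart, then all circuits are bounded.

3) The circuit which contains the center $u_n$ of a trigonometric chart is bounded and does not collapse. It contains the center of no other trigonometric chart.
\end{lemma}

{\bf Proof:}

1) Up to the translation by $i\pi$, assume that $f_n$ is bounded on $\R$ while $|f_n (u_n + i\pi)| \to \infty$ for some $u_n \in \R$. As $L > 0$, the construction of \S \ref{subsectrescaled} applies to $\phi_n (s) = u_n + s$. The limit is finite on $\R$, so that it is not the constant $\infty$. Lemma \ref{lemmamax} applied to a neighbourhood of $i\pi$ gives a contradiction.

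2) By Lemma \ref{lemmamax}, the convergence is uniform on compact subsets of ${\cal R}$. Since $L < \infty$, one such subset covers the circuits for all large $n$.

3) The circuit has length $L_n$ or $2L_n$, which is of the order of $\epsilon_n$. It is thus covered by a fixed segment of the chart, on which $f_n \circ \phi_n$ converges uniformly to the non constant function $g$. For the same reason, two trigonometric charts centered on this circuit are equivalent. $\square$

\section{Proof of Theorem \ref{main}}
\label{sectproof}

\subsection{Choice of the sequence}

Call $\underline{x} = (x_1, \dots , x_8) \in \C^8$ {\it special} when its points are distinct and it has no neighbourhood $V$ as in the theorem. There are then coupler curves $C_n$ which contain configurations converging to $\underline{x}$, as well as points converging to infinity. By Lemma \ref{lemmaregular} and Proposition \ref{propunif}, we can assume that $C_n = f_n ({\cal R})$, for a sequence to which \S \ref{sectlimits} applies. At least one circuit is not bounded.

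We are going to put the union of the traces in one of finitely many semialgebraic families of curves, which do not depend on the sequence, and to count their real parameters. The trace of a polynomial chart of degree $d$ depends on $2d$ parameters. Indeed, by a real affine change of variable, the polynomial $a_d s^d + a_{d-1} s^{d-1} + \dots$ can be normalized so that $|a_d| = 1$ and $\Re (a_{d-1}/a_d) = 0$. The limit of a trigonometric chart of degree $d$ has $d+1$ complex coefficients. After a rotation of the variable, its trace depends on $2d+1$ parameters.

\subsection{The case $L < \infty$}

\begin{prop}
\label{propfinite}
Assume that $L < \infty$. Then, either the eight points lie on a curve taken from finitely many families with at most seven parameters, or seven of them lie on a curve taken from finitely many families with at most six parameters.
\end{prop}

{\bf Proof:}

If $L > 0$, Lemma \ref{lemmabounded} shows that no circuit collapses and that all real charts are polynomial. Their total degree is at most three, so that their traces depend on at most six parameters. They contain the eight points by Lemma \ref{lemmatrace}.

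If $L = 0$, the real charts are polynomial or trigonometric, and at most one circuit is bounded. By Lemma \ref{lemmabounded}, there is at most one trigonometric chart, and there is none if a circuit collapses. When no circuit collapses, the eight points lie on traces which depend on at most $2 \cdot 3 + 1 = 7$ parameters. When one circuit collapses, it accounts for at most one of the points. The seven others lie on polynomial traces, which depend on at most six parameters. $\square$

\subsection{The case $L = \infty$}

By Lemma \ref{lemmabounded}, no circuit collapses in this case, and so the traces contain the eight points. The real charts are polynomial or rational. Denote by $G_k$ the rational functions attached to the rational charts, and by $d \leq 3$ the sum of their degrees. For generic $y \in \C$, let $p_k (y) \in \C^*$ be the product of the roots of $G_k (t) = y$, and set $p = \prod_k p_k$.

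\begin{lemma}
\label{lemmaabel}
The function $p$ is constant, and the divisors $\sum_k [G_k (0)]$ and $\sum_k [G_k (\infty)]$ of $\C P^1$ are equal. If $d = 3$, then $p \in i\R$.
\end{lemma}

{\bf Proof:}

Let $y \notin Y$ and pass to the limit in Corollary \ref{corabel}, using Lemma \ref{lemmacharts}. A preimage of $y$ which is read in a rational chart has an imaginary part which tends, modulo $2\pi$, to the argument of the corresponding root of $G_k (t) = y$. In any other chart, real or not, we have $\epsilon_n \to 0$, and the imaginary part tends to the limit of $\Im u_n$ modulo $2\pi$, whatever $y$ is. Hence
$$\arg p(y) + \eta \equiv \frac{\pi}{2} \pmod \pi,$$
where $\eta$ does not depend on $y$ and vanishes if $d = 3$. A holomorphic function with constant argument is constant.

Finally, write $G_k = \sum a_j t^j / \sum b_j t^j$ in lowest terms, and let $e$ be its degree. Then $p_k (y) = (-1)^e (a_0 - y b_0)/(a_e - y b_e)$. This is a rational function of $y$ with divisor $[G_k (0)] - [G_k (\infty)]$. $\square$

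\begin{lemma}
\label{lemmapole}
If $d = 3$, then one of the $G_k$ has a pole at $0$ and one of them has a pole at $\infty$.
\end{lemma}

{\bf Proof:}

Otherwise, by Lemma \ref{lemmaabel}, all the values $G_k (0)$ and $G_k (\infty)$ are finite. The poles of the $G_k$, of total order three, then belong to $i\R^*$. In its chart, surround each of them by a small closed disk which is disjoint from ${\cal R}$ and whose boundary avoids the exceptional set. The images of these disks in $E_n$ are disjoint for large $n$, since the distance between the centers of two inequivalent rational charts tends to infinity.

On the boundaries, $f_n$ converges uniformly to a finite limit. By the argument principle, each disk contains at least as many poles of $f_n$ as the order of the pole it surrounds. Thus $f_n$ has no pole outside of the disks. The maximum principle bounds $f_n$ on their complement in $E_n$, independently of $n$. All circuits would then be bounded. $\square$

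\begin{prop}
\label{propinfinite}
If $L = \infty$, the eight points lie on a curve taken from finitely many families with at most seven parameters.
\end{prop}

{\bf Proof:}

The changes of variable $t \mapsto \alpha t$, $\alpha \in \R^*$, and $t \mapsto 1/t$ preserve the traces, the imaginary axis and the condition $p \in i\R$. We use them to normalize the functions $G_k$. The trace of a function of degree one is a circle, or a line if its pole is $0$ or $\infty$. Such a function takes different values at $0$ and $\infty$, so that Lemma \ref{lemmaabel} excludes $d = 1$. If $d = 0$, all traces are polynomial and depend on at most six parameters.

Assume that $d = 2$. The remaining chart contributes at most a line, that is two parameters. We check that the rational charts contribute at most five.

\medskip
a) There is one function $G$, of degree two, and $G(0) = G(\infty)$. According to whether this value is finite or not, $G$ can be normalized as
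$$c + \frac{bt}{(t-i)(t - i\beta)}, \quad \beta \in \R^*, \qquad \text{or} \qquad at + c + \frac{b}{t}, \quad |a| = 1.$$
Both families have five parameters.

b) There are two functions of degree one, with $G_1 (0) = G_2 (\infty)$ and $G_1 (\infty) = G_2 (0)$. If one of these values is infinite, the traces are two lines, which gives four parameters. Otherwise, $G_k$ maps the imaginary axis, which contains its pole, to a line orthogonal to its trace. Both traces are then the circle with diameter $[G_1 (0), G_1 (\infty)]$, which gives three parameters.

\medskip
Assume now that $d = 3$. There is no other chart, and Lemma \ref{lemmapole} applies.

\medskip
c) There are three functions of degree one. One of them has its pole at $0$ and another one at $\infty$. The traces are two lines together with a line or a circle, which gives at most seven parameters.

d) There are two functions $G_1$, $G_2$ of degrees two and one. Since $G_2 (0) \neq G_2 (\infty)$, Lemma \ref{lemmaabel} gives $G_1 (0) = G_2 (\infty)$ and $G_1 (\infty) = G_2 (0)$. One of these values is infinite and the other one is some $c \in \C$. The trace of $G_2$ is thus a line through $c$, while $G_1$ can be normalized as
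$$c + \frac{b}{t} + \frac{r}{t-i} \qquad \text{or} \qquad c + \frac{b}{t} + \frac{r}{t^2}.$$
This gives at most $6 + 1$ parameters.

e) There is one function $G$, of degree three, with poles at $0$ and $\infty$. If one of them is double, $G$ can be normalized as $a t^2 + bt + c + r/t$ with $|a| = 1$, which gives seven parameters. Otherwise, it can be normalized as
$$G(t) = at + c + \frac{b}{t} + \frac{r}{t-i}, \qquad ab \neq 0 .$$
The polynomial $t(t-i)(G(t) - y)$ has leading coefficient $a$ and constant term $-ib$, so that $p = ib/a$. Lemma \ref{lemmaabel} forces $b/a \in \R$. We find the family (\ref{eqfamily}), which has seven parameters. $\square$

\subsection{Proof of Theorem \ref{main}}

The configurations of eight points which lie on a curve of a semialgebraic family with at most seven parameters form a semialgebraic set of dimension at most $7 + 8 = 15$. The ones of which seven points lie on a curve of a family with at most six parameters form a semialgebraic set of dimension at most $6 + 7 + 2 = 15$.

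Take the union of these sets over the finitely many families of Propositions \ref{propfinite} and \ref{propinfinite}, add the configurations having two equal points, and let $Z$ be the closure. This is a closed semialgebraic set of dimension at most $15$. It contains all special configurations, so that every $\underline{x} \notin Z$ has a neighbourhood $V$ as required. $\square$

\end{document}
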